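\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\varepsilon}

\title{Oscillations in the binary additive divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a fixed positive integer. The sum $\sum_{n\le N}d(n)d(n+h)$ is asymptotically $N$ times a quadratic polynomial in $\log N$. We prove that the error term is not $O(N^{1/2})$, from above or from below. More precisely, it is $\Omega_+\big(N^{1/2}(\log\log N)^{1/4}\log\log\log N\big)$ and $\Omega_-\big(N^{1/2}(\log\log N)^{1/4-\ep}\big)$. This improves the bound $\Omega_\pm(N^{1/2})$ of Motohashi and Szyd{\l}o, and we expect the exponent $\frac14$ to be best possible.
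\end{abstract}

\maketitle

\section{Introduction}

A basic question in analytic number theory is how the factorizations of neighbouring integers are correlated. Its classical test case is the \emph{binary additive divisor problem}, which asks for the average of $d(n)d(n+h)$, where $d$ is the divisor function. Ingham~\cite{I27} found the leading term, and Estermann~\cite{Est} showed that there is a quadratic polynomial $P_h$ for which the error term
\begin{equation}\label{eq:E}
E(N;h)=\sum_{n\le N}d(n)d(n+h)-NP_h(\log N)
\end{equation}
is $O(N^{11/12+\ep})$. Throughout the paper $N$ is real, the positive integer $h$ is fixed, and implied constants may depend on~$h$. We write $\log_k$ for the $k$-fold iterated logarithm.

Heath-Brown~\cite{HB} lowered the exponent $\frac{11}{12}$ to $\frac56$, and Deshouillers and Iwaniec~\cite{DI} lowered it to $\frac23$; see \cite{M94} and \cite{AH} for estimates that are uniform in~$h$. It is conjectured that $E(N;h)\ll N^{1/2+\ep}$, and Ivi\'c and Motohashi~\cite{IM} proved this in mean square. The exponent $\frac12$ cannot be reduced: Motohashi~\cite{M94} showed that $E(N;h)=\Omega(N^{1/2})$, and Szyd{\l}o~\cite{Sz} obtained both signs. The strongest lower bound that we know of in the literature is therefore the following.

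\begin{proposition}[Motohashi, Szyd{\l}o]\label{prop:old}
We have $E(N;h)=\Omega_\pm(N^{1/2})$; that is,
\[
\liminf_{N\to\infty}\frac{E(N;h)}{N^{1/2}}<0<\limsup_{N\to\infty}\frac{E(N;h)}{N^{1/2}}.
\]
\end{proposition}

This leaves open whether the $\ep$ in the conjecture is needed, that is, whether $E(N;h)/N^{1/2}$ is bounded. (Ivi\'c~\cite[Problem~3]{Iv} posed the same question for the closely related error term in the fourth moment of the Riemann zeta function.) Our main result answers it for every shift and for both signs.

\begin{theorem}\label{thm:main}
For every positive integer $h$,
\[
E(N;h)=\Omega_+\big(N^{1/2}(\log_2N)^{1/4}\log_3N\big)
\quad\text{and}\quad
E(N;h)=\Omega_-\bigg(\frac{N^{1/2}(\log_2N)^{1/4}}{(\log_4N)^{3/4}}\bigg).
\]
\end{theorem}

Values of any prescribed size moreover recur at bounded ratios.

\begin{theorem}\label{thm:gaps}
For every positive integer $h$ and every $M>0$, there is a number $B>1$ such that each interval $[N,BN]$ with $N\ge1$ contains points $N_1$ and $N_2$ with
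\[
E(N_1;h)>MN_1^{1/2}\quad\text{and}\quad E(N_2;h)<-MN_2^{1/2}.
\]
\end{theorem}

Both proofs use the spectrum of the modular surface, for which we follow the notation of~\cite{Mbook}. Take an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Let the $j$th form have Laplace eigenvalue $\frac14+\kappa_j^2$ with $\kappa_j>0$, first Fourier coefficient $\rho_j(1)$, Hecke eigenvalues $t_j(n)$, and $L$-function $H_j(s)=\sum_n t_j(n)n^{-s}$. Put
\[
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j}\quad\text{and}\quad a_j=\alpha_jt_j(h)H_j(\hf)^2 .
\]
By an explicit formula of Motohashi, $E(N;h)/N^{1/2}$ behaves like a multiple of the series
\begin{equation}\label{eq:series}
\sum_j a_j\kappa_j^{-3/2}\cos\Big(\kappa_jr-\frac\pi4\Big)
\end{equation}
at $r=\log(4N/h)$. Dirichlet's approximation theorem shows that the behaviour of this series near $r=0$ is repeated at large values of~$r$. This device goes back to Littlewood~\cite{Li} and Hardy~\cite{Ha}. Its closest earlier use is by Phillips and Rudnick~\cite{PR}, who gained a factor $(\log_2N)^{1/4-\ep}$, for one sign, in the hyperbolic circle problem.

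The other sign is harder, because the phase $\frac\pi4$ makes the leading singularity of such a series vanish to the left of $r=0$. For the Euclidean circle and divisor problems, Ingham~\cite{I40} overcame the same obstacle by using the linear independence of square roots, but nothing comparable is known for the numbers~$\kappa_j$. We use instead the fact that $H_j(\frac12)^2$ grows logarithmically on average. As the next theorem shows, this growth leaves behind a weaker singularity on the left, and it is negative.

\begin{theorem}\label{thm:bias}
Let $\omega$ be a smooth real function supported in $[1,2]$, let $\mu=\int\omega(v)v^{-1/2}\,dv$, and define
\[
S_\pm(K;\omega)=\sum_j a_j\kappa_j^{-3/2}\int\omega(v)\cos\Big({\pm}\frac{\kappa_jv}K-\frac\pi4\Big)\,dv.
\]
Then for $K\ge2$,
\[
S_+(K;\omega)=\frac{4\mu\,d(h)}{\pi\sqrt{\pi h}}K^{1/2}\log K+O(K^{1/2})
\quad\text{and}\quad
S_-(K;\omega)=-\frac{2\mu\,d(h)}{\sqrt{\pi h}}K^{1/2}+O(K^{2/5}),
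\]
where the implied constants depend only on $h$ and on an upper bound for $|\omega''|$.
\end{theorem}

If the phases $\kappa_jr$ behaved like independent random variables, then only about $\log_2N$ of them could be aligned at a point $r\le\log N$. These would contribute $(\log_2N)^{1/4+o(1)}$ to~\eqref{eq:series}. This heuristic suggests that the exponent in Theorem~\ref{thm:main} is the true one.

\begin{conjecture}
For every $\ep>0$, we have $E(N;h)\ll_\ep N^{1/2}(\log_2N)^{1/4+\ep}$.
\end{conjecture}

In Section~\ref{sec:expand} we make the link between $E(N;h)$ and the series~\eqref{eq:series} precise (Proposition~\ref{prop:expansion}), and we deduce Theorems~\ref{thm:main} and~\ref{thm:gaps} from Theorem~\ref{thm:bias}. Section~\ref{sec:bias} contains the proof of Theorem~\ref{thm:bias}.

\section{Expanding the error term}\label{sec:expand}

We first collect some standard facts, for which see~\cite{Mbook}. The numbers $t_j(n)$ and $H_j(\frac12)$ are real, every $\kappa_j$ exceeds~$1$, and for $K\ge2$,
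\begin{equation}\label{eq:standard}
|t_j(n)|\le\frac{\sigma(n)}{\sqrt n},\qquad \sum_{\kappa_j\le K}1\ll K^2,\qquad \sum_{\kappa_j\le K}\alpha_j\ll K^2.
\end{equation}
Motohashi~\cite{M92} proved that
\begin{equation}\label{eq:second}
\sum_{\kappa_j\le K}\alpha_jH_j(\hf)^2=\frac2{\pi^2}K^2\Big(\log\frac K{2\pi}+\gamma-\frac12\Big)+O(K\log^6K),
\end{equation}
where $\gamma$ is Euler's constant. Since $|a_j|\ll\alpha_jH_j(\frac12)^2$, partial summation gives
\begin{equation}\label{eq:absolute}
\sum_j|a_j|\kappa_j^{-5/2}\ll1\quad\text{and}\quad
\sum_j|a_j|\kappa_j^{-3/2}\Big(1+\frac{\kappa_j}K\Big)^{-2}\ll K^{1/2}\log K.
\end{equation}

\begin{definition}
Put $\tau_\xi(n)=\sum_{ab=n}(a/b)^{i\xi}$. For a real function $W\in C_c^\infty(0,\infty)$, define
\[
\Xi(s;W)=\frac{\Gamma(s)^2}{\Gamma(2s)}\int_0^\infty x^{-s}F\Big(s,s;2s;-\frac1x\Big)W(x)\,dx,
\]
where $F$ is the hypergeometric function, and for real $\xi\ne0$ define
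\[
\Theta(\xi;W)=\frac12\Re\bigg\{\Big(1+\frac i{\sinh\pi\xi}\Big)\Xi(\hf+i\xi;W)\bigg\}.
\]
\end{definition}

The following is Motohashi's explicit formula \cite[Theorem~3]{M94}, with the first argument of $\Xi$ shifted by~$\frac12$.

\begin{lemma}[Motohashi]\label{lem:Motohashi}
For every real $W\in C_c^\infty(0,\infty)$,
\begin{multline}\label{eq:Motohashi}
\sum_{n\ge1}d(n)d(n+h)W\Big(\frac nh\Big)-\int_0^\infty m(x)W(x)\,dx
=\sqrt h\sum_ja_j\Theta(\kappa_j;W)\\
+\frac{\sqrt h}\pi\int_{-\infty}^\infty\frac{\tau_\xi(h)|\zeta(\frac12+i\xi)|^4}{|\zeta(1+2i\xi)|^2}\Theta(\xi;W)\,d\xi
+\sum_{l\ge6}\beta_l\,\Xi(l;W).
\end{multline}
Here $m(x)$ is a linear combination of $\log x\log(x+1)$, $\log(x(x+1))$ and $1$, with coefficients depending only on~$h$. The numbers $\beta_l$ depend only on $l$ and $h$, and grow at most polynomially in~$l$.
\end{lemma}

The number $\beta_l$ is a sum, over the holomorphic eigenforms of weight $2l$, of the analogues of the $a_j$; its exact value plays no role below. The function $m$ accounts for the main term in~\eqref{eq:E}, in the sense that
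\begin{equation}\label{eq:mainterm}
\int_0^{N/h}m(x)\,dx=NP_h(\log N)+O\big(\log^2(N+2)\big).
\end{equation}

\begin{definition}
For $r>0$, put $x(r)=\sinh^2(r/2)$ and
\[
f(r)=\frac4{\sqrt{\pi h}}\,e^{-r/2}E\big(hx(r);h\big).
\]
If $N=hx(r)$ and $r\ge1$, then $r=\log N+O(1)$, and $f(r)$ is $E(N;h)/N^{1/2}$ multiplied by a factor lying between two positive constants.
\end{definition}

\begin{proposition}\label{prop:expansion}
Let $R\ge1$, and let $\psi$ be a smooth real function with compact support in $[R,\infty)$. Then
\[
\int f(r)\psi(r)\,dr=\sum_ja_j\kappa_j^{-3/2}\int\psi(r)\cos\Big(\kappa_jr-\frac\pi4\Big)\,dr+O\big(\|\psi\|_1+e^{-2R}\|\psi'\|_1\big).
\]
\end{proposition}

\begin{proof}
We use the quadratic transformation
\[
F(s,s;2s;z)=\Big(\frac{1+\sqrt{1-z}}2\Big)^{-2s}F\bigg(s,\frac12;s+\frac12;\Big(\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}\Big)^2\bigg).
\]
At $z=-1/x$ with $x=x(r)$, we have $\sqrt{1-z}=\coth(r/2)$, and so the duplication formula gives
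\begin{equation}\label{eq:kernel}
\frac{\Gamma(s)^2}{\Gamma(2s)}x^{-s}F\Big(s,s;2s;-\frac1x\Big)=\frac{2\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}\sum_{k\ge0}b_k(s)e^{-(s+2k)r},\qquad
b_k(s)=\frac{(\frac12)_k(s)_k}{k!\,(s+\frac12)_k}.
\end{equation}
Note that $|b_k(s)|\le1$ when $\Re s>0$. Put $b_{-1}=0$. For real $w\in C_c^\infty(0,\infty)$, and for $\Re s=\frac12$ or $s\ge6$, define
\begin{equation}\label{eq:Y}
Y(s;w)=\frac{\sqrt\pi\,\Gamma(s)}{2\Gamma(s+\frac12)}\sum_{k\ge0}\frac{b_k(s)-b_{k-1}(s)}{1-s-2k}\int e^{(1-s-2k)r}w(r)\,dr.
\end{equation}
Let $\mathcal S(w)$ be the right-hand side of~\eqref{eq:Motohashi} with $\Xi(s;W)$ replaced everywhere by $Y(s;w)$. The estimates below show that it converges absolutely. Finally, put
\[
\mathcal E(r)=\sum_{n\le hx(r)}d(n)d(n+h)-\int_0^{x(r)}m(x)\,dx.
\]

Suppose first that $\int w=0$. Then $W(x(r))=\int_r^\infty w$ defines a function $W\in C_c^\infty(0,\infty)$, for which the left-hand side of~\eqref{eq:Motohashi} is $\int\mathcal E(r)w(r)\,dr$. Using~\eqref{eq:kernel} and $dx=\frac14(e^r-e^{-r})\,dr$, and integrating by parts, we find that $\Xi(s;W)=Y(s;w)$. Thus the linear functional $w\mapsto\int\mathcal Ew-\mathcal S(w)$ vanishes whenever $\int w=0$. There is therefore a constant $C$, depending only on $h$, such that for all $w$,
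\begin{equation}\label{eq:functional}
\int\mathcal E(r)w(r)\,dr=\mathcal S(w)+C\int w(r)\,dr.
\end{equation}

Now take $w(r)=e^{-r/2}\psi(r)$. By~\eqref{eq:mainterm}, the left-hand side of~\eqref{eq:functional} equals $\frac14\sqrt{\pi h}\int f\psi+O(\|\psi\|_1)$, and the last term is $O(\|\psi\|_1)$. Estimating~\eqref{eq:Y} trivially gives
\[
Y(l;w)\ll e^{(1/2-l)R}\|\psi\|_1\quad\text{and}\quad Y(\hf+i\xi;w)\ll(1+|\xi|)^{-3/2}\|\psi\|_1.
\]
Hence the sum over $l$ in $\mathcal S(w)$ is $O(\|\psi\|_1)$. So is the integral over $\xi$, because $\int_0^T|\zeta(\frac12+i\xi)|^4\,d\xi\ll T\log^4T$ for $T\ge2$, and
\[
\Big|1+\frac i{\sinh\pi\xi}\Big|\,|\zeta(1+2i\xi)|^{-2}\ll\log^2(2+|\xi|).
\]

It remains to evaluate $Y(\frac12+i\kappa;w)$ for $\kappa\ge1$. After one integration by parts, the terms with $k\ge1$ in~\eqref{eq:Y} contribute $O(\kappa^{-5/2}e^{-2R}\|\psi'\|_1)$. In the term $k=0$, Stirling's formula gives
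\[
\frac{\Gamma(\frac12+i\kappa)}{\Gamma(1+i\kappa)(\frac12-i\kappa)}=e^{\pi i/4}\kappa^{-3/2}+O(\kappa^{-5/2}).
\]
The $j$th cusp form therefore contributes
\[
\frac{\sqrt{\pi h}}4\,a_j\kappa_j^{-3/2}\int\psi(r)\cos\Big(\kappa_jr-\frac\pi4\Big)\,dr+O\Big(|a_j|\kappa_j^{-5/2}\big(\|\psi\|_1+e^{-2R}\|\psi'\|_1\big)\Big)
\]
to $\mathcal S(w)$. The integral here is $O(\|\psi'\|_1/\kappa_j)$, so by~\eqref{eq:absolute} we may sum over $j$, and the proposition follows.
\end{proof}

We shall apply this with weights that are supported to one side of a given point but have very little Fourier mass at high frequencies.

\begin{definition}\label{def:omega}
Fix a smooth function $\omega_0\ge0$ supported in $[1,\frac32]$ with integral~$1$. For an integer $\ell\ge1$, let $\omega_\ell$ be the convolution of $\omega_0$ with $\ell$ copies of the uniform probability measure on $[0,\frac1{2\ell}]$. Then $\omega_\ell$ is nonnegative, is supported in $[1,2]$, and has integral~$1$. Each of its derivatives is bounded independently of~$\ell$, and its Fourier transform $\widehat\omega_\ell(y)=\int\omega_\ell(v)e^{-iyv}\,dv$ satisfies
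\begin{equation}\label{eq:decay}
|\widehat\omega_\ell(y)|\ll(1+y)^{-2}\min\big\{1,(4\ell/y)^\ell\big\}\qquad(y>0)
\end{equation}
uniformly in~$\ell$.

For $K\ge4$, we call a real number $u\ge K$ a \emph{$(K,\ell)$-almost period} if $\kappa_ju/2\pi$ is within $3^{-\ell}$ of an integer whenever $\kappa_j\le12\ell K$.
\end{definition}

\begin{proposition}\label{prop:transfer}
If $u$ is a $(K,\ell)$-almost period, then
\[
\int f\Big(u\pm\frac vK\Big)\omega_\ell(v)\,dv=S_\pm(K;\omega_\ell)+O\big(3^{-\ell}K^{1/2}\log K+1\big),
\]
where the implied constant does not depend on $K$, $\ell$ or~$u$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:expansion} with $\psi(r)=K\omega_\ell(\pm K(r-u))$ and $R=K-1$. Since $\|\psi\|_1=1$ and $\|\psi'\|_1\ll K$, the left-hand side equals
\[
\sum_ja_j\kappa_j^{-3/2}\int\omega_\ell(v)\cos\Big(\kappa_ju\pm\frac{\kappa_jv}K-\frac\pi4\Big)\,dv+O(1).
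\]
Deleting $\kappa_ju$ from the cosine changes the $j$th integral by at most $|e^{i\kappa_ju}-1|\,|\widehat\omega_\ell(\kappa_j/K)|$. This is $O\big(3^{-\ell}(1+\kappa_j/K)^{-2}\big)$: the factor $3^{-\ell}$ comes from the choice of $u$ when $\kappa_j\le12\ell K$, and from~\eqref{eq:decay} otherwise. Now sum over $j$ using~\eqref{eq:absolute}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gaps} assuming Theorem~\ref{thm:bias}]
Theorem~\ref{thm:bias} applies to $\omega_\ell$ uniformly in $\ell$, with $2^{-1/2}\le\mu\le1$. The integral in Proposition~\ref{prop:transfer} is an average of values of $f$ on $[u-1,u+1]$. Hence there are a constant $c>0$ and an integer $\ell_0\ge1$ such that the following hold for all large~$K$.
\begin{enumerate}
\item[(i)] If $u$ is a $(K,\ell_0)$-almost period, then $f(r)\ge cK^{1/2}\log K$ for some $r\in[u-1,u+1]$.
\item[(ii)] If $u$ is a $(K,\lceil\log_2K\rceil)$-almost period, then $f(r)\le-cK^{1/2}$ for some $r\in[u-1,u+1]$.
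\end{enumerate}
In (ii) we have used that $3^{-\ell}\log K\le(\log K)^{1-\log3}$, which tends to zero.

Let $J$ be the number of $j$ with $\kappa_j\le12\ell K$, so that $J\ll\ell^2K^2$ by~\eqref{eq:standard}. Dirichlet's approximation theorem, applied to the numbers $K\kappa_j/2\pi$, gives an integer $1\le q\le3^{\ell J}$ for which $u=qK$ is a $(K,\ell)$-almost period. If $|r-u|\le1$ and $N=hx(r)$, then $N$ tends to infinity with $K$, and
\[
\log_2N\ll\log u\ll\ell^3K^2.
\]
In case (i) this gives $K^{1/2}\log K\gg(\log_2N)^{1/4}\log_3N$. In case (ii) it gives $\log_2N\ll K^2(\log_2K)^3$. Since $y/(\log_2y)^3$ is increasing for large $y$, it follows that $\log_2N/(\log_4N)^3\ll K^2$. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:gaps}, fix $K$ sufficiently large in terms of $M$ and~$h$. The times at which a linear flow on a torus returns to a given neighbourhood of the origin have bounded gaps. Hence every sufficiently long subinterval of $[0,\infty)$ contains almost periods of both the kinds required in (i) and~(ii). Since $r=\log N+O(1)$, the theorem follows.
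\end{proof}

\section{One-sided averages of the spectral series}\label{sec:bias}

We turn to Theorem~\ref{thm:bias}. The only information about the spectrum that it requires is the average value of the coefficients $a_j$, with a power saving.

\begin{definition}
For $t>0$, define
\[
\varrho(t)=\frac{4\,d(h)}{\pi^2\sqrt h}\,t\,(\log t+c_h),\quad\text{where } c_h=\gamma-\log(2\pi\sqrt h).
\]
\end{definition}

\begin{proposition}\label{prop:moment}
For all $K>0$, we have $\displaystyle\sum_{\kappa_j\le K}a_j=\int_0^K\varrho(t)\,dt+O(K^{19/10})$.
\end{proposition}

For $h=1$ this is contained in~\eqref{eq:second}. Twisted second moments of this type are well known (see \cite[Chapter~3]{Mbook} and~\cite{BHS}), and we claim no novelty for the proposition. We include a proof of the form that we need, after showing how it is used.

\begin{proof}[Proof of Theorem~\ref{thm:bias} assuming Proposition~\ref{prop:moment}]
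Put $\Phi_\pm(y)=\int\omega(v)\cos(\pm yv-\frac\pi4)\,dv$, so that $S_\pm(K;\omega)=\sum_ja_j\kappa_j^{-3/2}\Phi_\pm(\kappa_j/K)$. Two integrations by parts show that $\Phi_\pm(y)$ and $\Phi_\pm'(y)$ are $O((1+y)^{-2})$ for $y\ge0$. By partial summation, the error term in Proposition~\ref{prop:moment} contributes to $S_\pm(K;\omega)$ an amount
\[
\ll\int_0^\infty t^{19/10}\big(t^{-5/2}+t^{-3/2}K^{-1}\big)\Big(1+\frac tK\Big)^{-2}\,dt\ll K^{2/5}.
\]
In the main term we substitute $t=Ky$. Writing $M_\pm(s)=\int_0^\infty y^{s-1}\Phi_\pm(y)\,dy$, we obtain
\begin{equation}\label{eq:Mellin}
S_\pm(K;\omega)=\frac{4\,d(h)}{\pi^2\sqrt h}K^{1/2}\Big((\log K+c_h)M_\pm(\hf)+M_\pm'(\hf)\Big)+O(K^{2/5}).
\end{equation}
For $0<s<1$ and real $\theta$, we have $\int_0^\infty y^{s-1}\cos(yv+\theta)\,dy=\Gamma(s)v^{-s}\cos(\frac{\pi s}2+\theta)$, the improper integral converging uniformly for $1\le v\le2$. Therefore
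\[
M_\pm(s)=\Gamma(s)\cos\Big(\frac{\pi s}2\mp\frac\pi4\Big)\int\omega(v)v^{-s}\,dv.
\]
In particular $M_+(\frac12)=\sqrt\pi\,\mu$ and $M_+'(\frac12)\ll1$, whereas
\[
M_-(\hf)=0\quad\text{and}\quad M_-'(\hf)=-\frac{\pi^{3/2}}2\mu.
\]
Inserting these values into~\eqref{eq:Mellin} proves the theorem.
\end{proof}

Proposition~\ref{prop:moment} will follow from an approximate functional equation together with Kuznetsov's trace formula.

\begin{definition}
Let $K$ be large and $K\le T\le2K$. Put $G=K^{1/6}$, $X=(T/2\pi)^2$, and
\[
g(\xi)=e^{-(\xi-T)^2/G^2}+e^{-(\xi+T)^2/G^2}.
\]
We call a quantity \emph{negligible} if it is $O_A(K^{-A})$ for every $A>0$. For an arithmetic function $\lambda$ of polynomial growth, define
\[
D(\lambda)=2\sum_{n\ge1}\frac{d(n)\lambda(n)}{\sqrt n}V\Big(\frac nX\Big),\quad\text{where }
V(y)=\frac1{2\pi i}\int_{(2)}\zeta(1+2z)y^{-z}e^{z^2}\,\frac{dz}z.
\]
Moving the contour shows that $V(y)\ll_Ay^{-A}$ for $y\ge1$, and that
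\begin{equation}\label{eq:V}
V(y)=\frac12\log\frac1y+\gamma+O(y^{1/4})\qquad(0<y\le1).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:AFE}
If $|\kappa_j-T|\le K^{1/5}$, then $D(t_j)=H_j(\frac12)^2+O(K^{-1/10})$. If $\big||\xi|-T\big|\le K^{1/5}$, then $D(\tau_\xi)\ll K^{3/4}$.
\end{lemma}

\begin{proof}
The Hecke relations give $H_j(s)^2=\zeta(2s)\sum_nd(n)t_j(n)n^{-s}$. As $H_j$ is entire, for any small $\ep>0$ we have
\begin{equation}\label{eq:AFE1}
\frac{D(t_j)}2=\frac1{2\pi i}\int_{(\ep)}H_j(\hf+z)^2X^ze^{z^2}\,\frac{dz}z.
\end{equation}
Moving the contour to $\Re z=-\ep$ and replacing $z$ by $-z$ yields
\begin{equation}\label{eq:AFE2}
\frac{D(t_j)}2=H_j(\hf)^2-\frac1{2\pi i}\int_{(\ep)}H_j(\hf-z)^2X^{-z}e^{z^2}\,\frac{dz}z.
\end{equation}
In both integrals the range $|\Im z|>\log K$ is negligible. If $\epsilon_j=\pm1$ is the parity of the form, then the functional equation reads
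\[
H_j(\hf-z)=\pi^{-1}(2\pi)^{-2z}\Gamma(\hf+z+i\kappa_j)\Gamma(\hf+z-i\kappa_j)(\epsilon_j\cosh\pi\kappa_j-\sin\pi z)H_j(\hf+z).
\]
In the remaining range, Stirling's formula and the hypothesis on $\kappa_j$ therefore give
\[
H_j(\hf-z)^2=X^{2z}H_j(\hf+z)^2\big(1+O(K^{-4/5}\log K)\big).
\]
Jutila and Motohashi~\cite{JM} proved that $H_j(\frac12+it)\ll(\kappa_j+|t|)^{1/3+\ep}$, and by the Phragm\'en--Lindel\"of principle the same bound holds to the right of the critical line. Hence the integrals in \eqref{eq:AFE1} and~\eqref{eq:AFE2} differ by $O(K^{2/3-4/5+5\ep})$, which proves the first assertion.

For the second, $D(\tau_\xi)/2$ is given by the integral in~\eqref{eq:AFE1}, taken over $\Re z=2$, with $H_j(s)$ replaced by $\zeta(s+i\xi)\zeta(s-i\xi)$. Move the contour to $\Re z=\ep$. The residues at $z=\frac12\pm i\xi$ are negligible because of the factor $e^{z^2}$, and the new integral is $O(K^{3/4})$ by the Weyl bound $\zeta(\sigma+it)\ll|t|^{1/6+\ep}$ for $\sigma\ge\frac12$ and $|t|\ge1$.
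\end{proof}

\begin{lemma}\label{lem:orthogonality}
If $m\in\{1,h\}$ and $1\le n\le K^{21/10}$, then up to a negligible error,
\[
\sum_j\alpha_jt_j(m)t_j(n)g(\kappa_j)+\frac1\pi\int_{-\infty}^\infty\frac{\tau_\xi(m)\tau_\xi(n)}{|\zeta(1+2i\xi)|^2}g(\xi)\,d\xi=\frac{2GT}{\pi^{3/2}}\,\delta_{m,n}.
\]
\end{lemma}

\begin{proof}
By Kuznetsov's formula (\cite{Ku}, \cite[Theorem~2.2]{Mbook}), the left-hand side equals
\[
\frac{\delta_{m,n}}{\pi^2}\int_{-\infty}^\infty\xi\tanh(\pi\xi)g(\xi)\,d\xi+\sum_{c\ge1}\frac{S(m,n;c)}c\,g^+\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
where $S(m,n;c)$ is the Kloosterman sum and, by the Mehler--Sonine integral for the Bessel function,
\begin{align*}
g^+(x)&=\frac{2i}\pi\int_{-\infty}^\infty\frac{\xi g(\xi)}{\cosh\pi\xi}J_{2i\xi}(x)\,d\xi\\
&=\frac2{\pi^2}\int_{-\infty}^\infty\cos(x\cosh y)\int_{-\infty}^\infty\xi\tanh(\pi\xi)g(\xi)\cos(2\xi y)\,d\xi\,dy.
\end{align*}
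The diagonal term has the stated value up to a negligible error. By Weil's bound, $S(m,n;c)\ll c^{1/2}d(c)$. It is therefore enough to prove that
\begin{equation}\label{eq:Bessel}
g^+(x)\ll_Ax^{3/4}K^{-A}\qquad(0<x\le K^{11/10}).
\end{equation}

Since $\xi\tanh(\pi\xi)g(\xi)$ vanishes at $\xi=0$, Fourier inversion allows us to replace $\cos(x\cosh y)$ by $\cos(x\cosh y)-1$. Write
\[
\xi\tanh(\pi\xi)g(\xi)=g_1(\xi)+g_2(\xi),\qquad g_1(\xi)=\xi\big(e^{-(\xi-T)^2/G^2}-e^{-(\xi+T)^2/G^2}\big).
\]
In the strip $|\Im\xi|\le\frac25$, the function $g_2$ is holomorphic and $O_A(K^{-A}e^{-|\xi|})$. Hence $\int g_2(\xi)\cos(2\xi y)\,d\xi\ll_AK^{-A}e^{-4|y|/5}$. As $\cos(x\cosh y)-1\ll(x\cosh y)^{3/4}$, the contribution of $g_2$ satisfies~\eqref{eq:Bessel}.

The contribution of $g_1$ is $4\pi^{-3/2}G$ times the real part of
\[
\int_{-\infty}^\infty\big(\cos(x\cosh y)-1\big)(T+iG^2y)e^{2iTy-G^2y^2}\,dy.
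\]
We use the inequality $|\cos z-1|\le|z|e^{|\Im z|}$. It shows first that the range $|y|>1$ contributes $O_A(xK^{-A})$. Replace the segment $[-1,1]$ by the other three sides of the rectangle above it of height $\delta=(\log K)^2/K$, and note that $x\delta\le G$ and $G\delta\le1$. At a point $y=a+ib$ on these sides we have $|\Im\cosh y|\le2|a|b$, so the integrand is
\[
\ll xK\exp\big(2G|a|-G^2a^2-2Tb\big).
\]
This is $O_A(xK^{-A})$ when $|a|=1$, and also when $b=\delta$. Since $x\le K^{11/10}$, the bound~\eqref{eq:Bessel} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
The assertion is trivial for bounded $K$, so let $K$ be large. Lemma~\ref{lem:orthogonality} with $m=n=1$ shows that $\sum_j\alpha_jg(\kappa_j)\ll GK$. Next take $m=h$, multiply by $2d(n)n^{-1/2}V(n/X)$, and sum over $n\le K^{21/10}$. Since $X\ll K^2$, the decay of $V$ and the bounds~\eqref{eq:standard} let us extend the sums to all $n$. Up to a negligible error, we obtain
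\[
\sum_j\alpha_jt_j(h)D(t_j)g(\kappa_j)+\frac1\pi\int_{-\infty}^\infty\frac{\tau_\xi(h)D(\tau_\xi)}{|\zeta(1+2i\xi)|^2}g(\xi)\,d\xi=\frac{4\,d(h)}{\pi^{3/2}\sqrt h}\,GT\,V\Big(\frac hX\Big).
\]
By~\eqref{eq:V}, the right-hand side is $\sqrt\pi\,G\varrho(T)+O(GK^{1/2})$. On the left, the ranges $|\kappa_j-T|>K^{1/5}$ and $\big||\xi|-T\big|>K^{1/5}$ are negligible because of the factor~$g$, and Lemma~\ref{lem:AFE} applies to the rest. Therefore
\begin{equation}\label{eq:local}
\frac1{\sqrt\pi\,G}\sum_ja_jg(\kappa_j)=\varrho(T)+O(K^{9/10}).
\end{equation}

We now integrate~\eqref{eq:local} over $K\le T\le2K$. The weight $(\sqrt\pi\,G)^{-1}\int_K^{2K}g(\kappa_j)\,dT$ is bounded. It differs from the indicator function of $K<\kappa_j\le2K$ by $O((K+\kappa_j)^{-10})$, unless $\kappa_j$ lies within $K^{1/5}$ of $K$ or of~$2K$. By~\eqref{eq:second}, the sum of $|a_j|$ over these exceptional $j$ is $O(K^{6/5}\log K)$. Thus
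\[
\sum_{K<\kappa_j\le2K}a_j=\int_K^{2K}\varrho(t)\,dt+O(K^{19/10}),
\]
and summing over dyadic intervals proves the proposition. This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:gaps} and~\ref{thm:bias}.
\end{proof}

\begin{remark}
The negative values in Theorem~\ref{thm:main} come entirely from the factor $\log t$ in $\varrho(t)$. If $\varrho(t)$ were a constant multiple of $t$, as the corresponding density is in the hyperbolic circle problem, then the main term of $S_-(K;\omega)$ would vanish. The loss of $(\log_4N)^{3/4}$ arises because this main term is smaller than the trivial bound in~\eqref{eq:absolute} by a factor of $\log K$, which forces $\ell$ to grow with~$K$. We do not expect the powers of $\log_3N$ and $\log_4N$ in Theorem~\ref{thm:main} to be optimal.
\end{remark}

\end{document}
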